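\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lay}{\operatorname{lay}}
\newcommand{\pc}{\chi_\rho}
\newcommand{\PC}{\textsc{Packing Coloring}}

\title{Packing Coloring of Interval and Unit Interval Graphs:\\
NP-Completeness and an Efficient Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a packing coloring of a graph, two vertices of color $i$ must be at distance more than $i$. The complexity of minimizing the number of colors has been open for interval graphs and for unit interval graphs. The question was posed by Kim, Lidick\'y, Masa\v{r}\'ik, and Pfender (2018) and again by Kratochv\'il, Masa\v{r}\'ik, and Novotn\'a (2020).

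We prove that the problem is \NP-complete on unit interval graphs. It is also \NP-complete on interval graphs of clique number three and on trees of pathwidth two, which answers the two remaining questions of Kim et al. We then show that the packing chromatic number of every interval graph can be approximated within a factor of $1+\varepsilon$ in time $f(\varepsilon)\,n^{\Oh(1)}$. The scheme rests on a structural result. At a small cost, any packing coloring can be rearranged so that, locally, a whole band of consecutive colors is spread evenly along the graph. Such a band separates the small colors, which are chosen by local search, from the large ones, which are chosen by linear programming.
\end{abstract}

\section{Introduction}

An \emph{interval graph} has one vertex for each member of a family of intervals on the real line, and two vertices are adjacent when their intervals meet. Closed intervals of length one give the \emph{unit interval graphs}. If the unit intervals may also be open or semi-closed, one gets the \emph{mixed unit interval graphs}, which lie strictly between the two classes.

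The linear structure of these graphs makes many hard problems easy, but a few well-known problems have resisted classification. Kratochv\'il, Masa\v{r}\'ik, and Novotn\'a~\cite{KMN} single out three: MaxCut, $L_{2,1}$-labeling, and packing coloring. MaxCut is now known to be \NP-complete on interval graphs~\cite{ABMR} and to have approximation schemes there~\cite{AA,DL}. This paper is devoted to packing coloring, which Goddard et al.~\cite{GHHHR} introduced as a model of frequency assignment; see~\cite{BFKR} for a survey.

\begin{definition}
A \emph{packing $k$-coloring} of a graph $G$ assigns colors from $\{1,\dots,k\}$ to the vertices so that any two vertices of color $i$ are at distance more than $i$. The least such $k$ is the \emph{packing chromatic number} $\pc(G)$. The problem \PC{} asks, given $G$ and $k$, whether $\pc(G)\le k$.
\end{definition}

The problem is \NP-complete for $k=4$~\cite{GHHHR}. When $k$ is part of the input, it is \NP-complete on trees, by a theorem of Fiala and Golovach~\cite{FG}. Kim, Lidick\'y, Masa\v{r}\'ik, and Pfender~\cite{KLMP} showed that on chordal graphs $\pc$ cannot be approximated within $n^{1/2-\varepsilon}$ unless $\NP=\mathsf{ZPP}$. They also gave a polynomial-time algorithm for interval graphs of bounded diameter, and an FPT algorithm for unit interval graphs parameterized by the clique number. Their paper ends with three questions.
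\begin{enumerate}
\item Is the problem polynomial-time solvable or \NP-hard on (unit) interval graphs?
\item Is it FPT on interval graphs when parameterized by the clique number?
\item Is it FPT or XP when parameterized by the pathwidth?
\end{enumerate}
The first question is also the closing problem of~\cite{KMN}. We answer all three.

\begin{thm}\label{thm:hard}
\PC{} is \NP-complete on each of the following classes:
\begin{enumerate}[(a)]
\item unit interval graphs, even those that are line graphs of caterpillars;
\item interval graphs with clique number three;
\item lobsters.
\end{enumerate}
\end{thm}

Lobsters are trees of pathwidth at most two. Their packing colorings were studied by Argiroffo, Nasini, and Torres~\cite{ANT}. Caterpillars have packing chromatic number at most seven~\cite{Sloper}, so the bounds in (b) and (c) are best possible.

\begin{cor}\label{cor:dich}
Fix $t$. On interval graphs with clique number at most $t$, \PC{} is polynomial-time solvable if $t\le2$ and \NP-complete otherwise. On graphs of pathwidth at most $t$, it is polynomial-time solvable if $t\le 1$ and \NP-complete otherwise.
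\end{cor}

As noted in~\cite{KMN}, the FPT algorithm for the clique number extends to mixed unit interval graphs. For this parameter, the complexity therefore changes between mixed unit interval graphs and interval graphs.

Our main result shows that the hardness disappears once an arbitrarily small relative error is allowed.

\begin{thm}\label{thm:eptas}
There is a deterministic algorithm which, given an interval graph $G$ on $n$ vertices and $\varepsilon>0$, finds a packing coloring of $G$ with at most $(1+\varepsilon)\pc(G)$ colors in time $f(\varepsilon)\,n^{\Oh(1)}$, where $f$ is a computable function.
\end{thm}

We know of no earlier constant-factor approximation, even for unit interval graphs. Unless $\PP=\NP$, the function $f$ cannot be polynomial in $1/\varepsilon$, because of Theorem~\ref{thm:hard} and the bound $\pc(G)\le n$.

Let us explain the difficulty. Along an interval graph, color $i\ge2$ covers about $1/i$ vertices per unit of distance. Thus the colors $2,\dots,k$ can cover about $\ln k$ vertices per unit, while $\varepsilon k$ additional colors cover only about $\varepsilon$. We may therefore lose only a fraction of about $\varepsilon/\ln k$ of the vertices. Cutting the graph into pieces of bounded diameter loses far more, and so does rounding the colors to powers of $1+\varepsilon$. A linear program describes the large colors well but not the small ones, and the two interact through all colors in between. Lemma~\ref{lem:smooth} is what breaks this interaction.

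Both proofs view a color as an agent who must rest between two visits. This is the setting of pinwheel covering~\cite{KKK}. Kleinberg and Mishra~\cite{KM} recently proved \NP-hardness of pinwheel problems and gave an approximation scheme for pinwheel scheduling. In those problems the periods form the input and the demand is uniform. Here all periods are present and the input is the demand. Numerical matching, from which we reduce, was used for finite pinwheel scheduling in~\cite{KPKMP}; see also~\cite{Kan} for finite pinwheel covering. Our scheme also uses the shifting technique~\cite{Baker,HM}, matrix rounding as in~\cite{Knuth}, and a pigeonhole choice of scale of the kind familiar from regularity lemmas.

\subsection{Preliminaries and Notation}

Graphs are finite and simple, and $n=|V(G)|$. The distance $d(u,v)$ is always measured in the whole graph $G$, also when we speak of a \emph{partial} packing coloring, in which some vertices have no color. A tree is a \emph{caterpillar} if deleting its leaves gives a path, and a \emph{lobster} if deleting its leaves gives a caterpillar.

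We write $[m]=\{1,\dots,m\}$ and $t^+=\max\{t,0\}$. A \emph{range} is a set of consecutive integers. A set of integers is \emph{$p$-separated} if any two of its elements differ by at least $p$. For a function $x$ and a set $J$, we put $x(J)=\sum_{j\in J}x(j)$.

We use two known results. The first is the hardness of \textsc{Restricted Numerical 3-Dimensional Matching}.

\begin{thm}[Yu, Hoogeveen, and Lenstra~\cite{YHL}, reformulated]\label{thm:yhl}
Given $c_1,\dots,c_m\in\{2,\dots,2m\}$ with sum $m(m+1)$, it is \NP-complete to decide whether there are permutations $\lambda,\sigma$ of $[m]$ with $\lambda(i)+\sigma(i)=c_i$ for all $i$.
\end{thm}

\begin{thm}[Fiala and Golovach~\cite{FG}]\label{thm:fg}
Given a chordal graph and $k$, one can find a packing $k$-coloring, or decide that none exists, in time $f(k)\,n^{\Oh(1)}$ for a computable function $f$.
\end{thm}

\section{NP-completeness}

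We first prove the hardness of a covering problem on a line, and then realize it in each of the three classes.

\subsection{Covering stations by agents}

\begin{definition}
Fix an integer $\mu\ge1$. An instance of \emph{$\mu$-\textsc{Cover}} consists of an integer $K\ge 1$ and \emph{demands} $w_0,\dots,w_N\ge\mu$, where $N\ge1$, all written in unary. There are $\mu$ \emph{agents} of each \emph{period} $p\in[K]$. An agent of period $p$ may visit any $p$-separated set of \emph{stations} from $\{0,\dots,N\}$. The question is whether every station $j$ can be visited by at least $w_j$ agents.
\end{definition}

\begin{lemma}\label{lem:cover}
For every fixed $\mu\ge1$, the problem $\mu$-\textsc{Cover} is \NP-hard.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_m$ be as in Theorem~\ref{thm:yhl}. Put $M=16m$, $K=M+m$, and $N=3M$. Call an agent \emph{fast} if its period is at most $M$, and \emph{slow} otherwise. Station $j$ has the \emph{basic demand} $\mu\cdot|\{p\in[M]: p\text{ divides }j\}|$, which is at least $\mu$. To this we add the following \emph{extra demand}:
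\begin{itemize}
\item $\mu m$ at station $0$;
\item $\mu-1$ at each of the stations $M+i$ and $2M+2i$, for $i\in[m]$;
\item $1$ at each of the stations $M+2m+i$ and $2M+2m+c_i$, for $i\in[m]$, counted with multiplicity.
\end{itemize}
The extra demand totals $3\mu m$ and lies at stations up to $2M+4m=9M/4$.

Suppose that $\lambda$ and $\sigma$ exist. Each fast agent visits the multiples of its period. For each $i$, all but one of the agents of period $M+\lambda(i)$ visit the multiples of their period, and the remaining one visits $0$, $M+2m+\sigma(i)$, and $2M+2m+c_i$. This meets all demands.

Conversely, suppose that all demands are met. An agent of period $p$ makes at most $\lfloor t/p\rfloor+1$ visits in $[0,t]$. For $9M/4\le t\le 3M$ this bound equals $3$ for slow agents, and the sum of the bounds over all agents equals the total demand in $[0,t]$. Hence every agent attains its bound for every such $t$, and every demand is met exactly.

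For $p\le M$, take $t=p\lfloor 3M/p\rfloor$. Then $t\ge\max\{3p,3M-p\}\ge 9M/4$. An agent of period $p$ makes $t/p+1$ visits in $[0,t]$, and $t+p>N$, so it visits exactly the multiples of $p$. Thus the fast agents meet exactly the basic demand, and the slow agents meet exactly the extra demand.

Each slow agent makes three visits. The ranges $[M+1,M+3m]$ and $[2M+2,2M+4m]$ are shorter than its period, so it visits $0$ and one station in each of them. Summed over all slow agents, the distance between the second and the third visit is
\[
(\mu-1)\sum_{i=1}^m(M+i)+\sum_{i=1}^m(M+c_i-i)=\mu\sum_{i=1}^m(M+i).
\]
This is the sum of their periods, so each of these distances equals the period of the agent.

For $i\in[m]$, let $M+a_i$ be the period of the slow agent that visits $M+2m+i$. Call these $m$ agents \emph{late}. Their third visits are at the stations $2M+2m+i+a_i$, which lie beyond $2M+2m$. Hence the multisets $\{i+a_i: i\in[m]\}$ and $\{c_i: i\in[m]\}$ coincide. In particular, $\sum_i a_i=m(m+1)/2$.

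For $s\in[m]$, exactly $(\mu-1)s$ slow agents make their second visit in $[M+1,M+s]$. They are not late, and their periods are at most $M+s$ because they also visit $0$. So at most $s$ late agents have period at most $M+s$. It follows that the $i$-th smallest of $a_1,\dots,a_m$ is at least $i$. By the value of their sum, they form a permutation of $[m]$. This yields $\lambda$ and $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in \NP{} is clear. We reduce from $\mu$-\textsc{Cover}. Since $w_j\ge\mu$, every yes-instance has a \emph{normal} solution, in which the agents of period $1$ visit all stations and station $j$ is visited exactly $w_j$ times.

\medskip\noindent(a) Let $\mu=5$ and $k=5K$. Take a path $v_0v_1\dots v_{5N+1}$. For each station $j$, extend the edge $v_{5j}v_{5j+1}$ by $w_j-2$ new vertices to a clique $S_j$ of size $w_j$. The result is the line graph of a caterpillar. A unit interval representation is given by $[i,i+1]$ for $v_i$ and $[5j+\frac12,5j+\frac32]$ for the new vertices of $S_j$. The distance between a vertex of $S_j$ and a vertex of $S_{j'}$ is at most $5|j-j'|+1$, with equality for two distinct new vertices. We identify color $i$ with an agent of period $\lceil i/5\rceil$.

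Given a packing $k$-coloring, let each agent visit the stations $j$ for which its color occurs in $S_j$. Station $j$ is visited by $w_j$ agents. If color $i$ occurs in $S_j$ and $S_{j'}$ with $j\ne j'$, then $5|j-j'|+1>i$, so $|j-j'|\ge\lceil i/5\rceil$.

Given a normal solution, color the path periodically by $3,4,1,2,1$, starting at $v_0$. Give the new vertices of $S_j$ the colors of the agents other than $3$ and $4$ that visit $j$. No two vertices of color $1$ are adjacent. Vertices of color $2$ are at distance at least $3$, and vertices of color $3$ or of color $4$ are at distance at least $5$. A color $i\ge5$ occurs only on new vertices, at distance at least $5\lceil i/5\rceil+1>i$.

\medskip\noindent(b) Let $\mu=4$ and $k=4K+1$. Take a path $v_0v_1\dots v_{4N}$. For each station $j$, add $w_j-1$ disjoint new edges and join all their ends to $v_{4j}$. This is an interval graph with clique number three: represent the new edges by disjoint pairs of equal short intervals inside the interval of $v_{4j}$. Let $S_j$ be the closed neighborhood of $v_{4j}$. The distance between a vertex of $S_j$ and a vertex of $S_{j'}$ is at most $4|j-j'|+2$, with equality for new vertices if $j\neq j'$. We identify color $i\ge2$ with an agent of period $\lceil (i-1)/4\rceil$.

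In a packing $k$-coloring, $S_j$ contains at least $w_j$ vertices with a color other than $1$: one on each new edge, and one on a path edge at $v_{4j}$. Their colors are distinct, since their distances are at most $2$. If a color $i\ge2$ occurs in $S_j$ and $S_{j'}$ with $j\ne j'$, then $4|j-j'|\ge i-1$. So the agents meet all demands.

Given a normal solution, color the path periodically by $3,1,2,1$, starting at $v_0$. Give one end of each new edge the color $1$. Give the other ends at $v_{4j}$ the colors of the $w_j-1$ agents other than $3$ that visit $j$. Color $1$ is independent. Vertices of color $2$ are at distance at least $3$, and vertices of color $3$ are at distance at least $4$. A color $i\ge4$ occurs only on new vertices, at distance at least $4\lceil (i-1)/4\rceil+2>i$.

\medskip\noindent(c) In the construction for (b), replace each new edge by a star with $k$ leaves, and join only its center to $v_{4j}$. We obtain a lobster. A center cannot have color $1$, since its $k$ leaves would need distinct colors from $\{2,\dots,k\}$. The rest of the argument is as in (b), with color $1$ on all leaves of the stars and the colors of the agents on the centers.
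\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Hardness follows from parts (b) and (c). In the remaining cases every component is a caterpillar, so $\pc\le7$~\cite{Sloper} and Theorem~\ref{thm:fg} applies.
\end{proof}

\section{Layer model for interval graphs}

In this section we replace an interval graph by a sequence of layers, and its color classes by fractional schedules. We then show how to return from schedules to colorings. From now on, $G$ is a connected interval graph. We fix a representation by closed intervals $[\ell(v),r(v)]$ in which all endpoints are distinct.

\subsection{Layers}

Let $\xi_0$ be the smallest left endpoint. As long as $\xi_{j-1}$ is not the largest endpoint, let $s_j$ be the interval containing $\xi_{j-1}$ that reaches farthest to the right, and put $\xi_j=r(s_j)$. By connectivity, $\xi_j>\xi_{j-1}$. A vertex $v$ belongs to \emph{layer} $\lay(v)=j$ if $\xi_{j-1}<r(v)\le\xi_j$. We identify layers with their indices. The \emph{profile} of a vertex set is the function counting its vertices in each layer. The \emph{first} vertex of a set is the one with the smallest right endpoint.

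\begin{lemma}\label{lem:layers}
The following holds for all vertices.
\begin{enumerate}[(i)]
\item $|\lay(u)-\lay(v)|\le d(u,v)\le|\lay(u)-\lay(v)|+2$.
\item If $r(u)\le r(u')<\ell(v)$, then $d(u,v)\ge d(u',v)$. If $r(u)<\ell(v)\le\ell(v')$, then $d(u,v')\ge d(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighbor of a vertex in layer $j$ either ends by $\xi_j$ or contains $\xi_j$, so it lies in a layer at most $j+1$. This gives the lower bound in (i). Every vertex of layer $j$ is equal or adjacent to $s_j$, and $s_j$ is adjacent to $s_{j+1}$. This gives the upper bound.

For (ii), let $u\ne u'$. Some inner vertex of a shortest path from $u$ to $v$ contains the point $r(u')$, and this vertex is equal or adjacent to $u'$. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{lem:glue}
Let the layers be partitioned into ranges, and let $i\ge1$. Let $X$ be a vertex set such that any two vertices of $X$ in the same range are at distance more than $i$. Remove the first vertex of $X$ in each range. Then any two remaining vertices are at distance more than $i$.
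\end{lemma}

\begin{proof}
Let $u$ and $v$ be remaining vertices, with $u$ in an earlier range than $v$. Let $u'$ be the vertex removed from the range of $v$. Then $r(u)<r(u')<\ell(v)$, so $d(u,v)\ge d(u',v)>i$ by Lemma~\ref{lem:layers}(ii).
\end{proof}

\subsection{Schedules}

\begin{definition}
A \emph{$p$-schedule} is a nonnegative function $x$ on the layers such that $x(J)\le1$ for every range $J$ of at most $p$ layers. We call $p$ its \emph{period}. An \emph{$[a,b)$-supply} is a sum of $p$-schedules, one for each integer $p$ with $a\le p<b$.
\end{definition}

We use the following simple facts.
\begin{enumerate}[(S1)]
\item By Lemma~\ref{lem:layers}(i), the profile of the class of color $p+1\ge2$ in a packing coloring is the indicator function of a $p$-separated set. In particular, it is a $p$-schedule.
\item A $p$-schedule $x$ satisfies $x(J)\le|J|/p+1$ for every range $J$. Every nonnegative function below $x$ is a $p$-schedule too.
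\item Suppose that the layers are partitioned into ranges and that each range carries a $p$-schedule. In every range except the first, set the values on the first $p$ layers to zero. This removes a mass of at most $1$ from each of these ranges, and the union is a $p$-schedule.
\end{enumerate}

The next lemma says that schedules with large periods do not see the exact position of the demand.

\begin{lemma}\label{lem:move}
Let the layers be partitioned into ranges of length at most $h$, called parts. Let $z$ be an $[a,b)$-supply, and let $g\ge0$ satisfy $g(C)\le z(C)$ for every part $C$. Then $g=z'+e$, where $z'$ is an $[a,b)$-supply, $e\ge0$, and $e(J)\le2h(|J|/a+1)$ for every range $J$ that is a union of parts.
\end{lemma}

\begin{proof}
Write $z=\sum_p x_p$. For a layer $j$ in a part $C$, put $x'_p(j)=x_p(C)\,g(j)/z(C)$, or $0$ if $z(C)=0$. Then $\sum_px'_p=g$, and $x_p'(C)\le x_p(C)$ for every part. The parts meeting a range of at most $p-2h$ layers lie within a range of at most $p$ layers. Hence $x'_p$ is a $(p-2h)$-schedule whenever $p>2h$. Let $z'$ be the sum of the $x'_p$ with $p\ge a+2h$, and let $e$ be the sum of the others. The bound on $e$ follows from (S2).
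\end{proof}

\begin{lemma}\label{lem:round}
Let $2\le s<t$ be integers. Let $x_p$ be a $p$-schedule for each $p\in[s^2,t^2)$, and suppose that $z=\sum_p x_p$ is at most the profile of a vertex set $U$. In polynomial time one can find a partial packing coloring of $U$ with the following properties.
\begin{enumerate}[(i)]
\item Every range $J$ contains at least $z(J)-6t-8|J|/s$ colored vertices.
\item A colored vertex in layer $j$ has a color strictly between $(m-1)^2$ and $m^2$, for some $m$ such that $x_p(j)>0$ for some $p\in[m^2,(m+1)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le m<t$, let $y_m$ be the sum of the $2m+1$ schedules $x_p$ with $m^2\le p<(m+1)^2$. Round the matrix $(y_m(j))$ to an integer matrix $(\hat y_m(j))$ so that every entry, every column sum, and every sum over an initial segment of a row is rounded to its floor or ceiling. These constraints come from two laminar families, so they are totally unimodular~\cite[Section~41.4]{Schrijver} and the rounding can be found in polynomial time. For every range $J$ we get $|\hat y_m(J)-y_m(J)|<2$. The column sums are at most the profile of $U$, so we can choose disjoint sets $U_m\subseteq U$ with profiles $\hat y_m$.

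A range of at most $m^2$ layers contains fewer than $2m+3$ vertices of $U_m$. Sort $U_m$ by layers and deal it cyclically into $2m+2$ piles. The layers of two vertices in the same pile differ by at least $m^2$, so their distance is at least $m^2$. Give $2m-2$ of the piles the $2m-2$ colors strictly between $(m-1)^2$ and $m^2$, and leave four piles uncolored. This is a partial packing coloring satisfying (ii). In a range $J$, the number of colored vertices falls short of $z(J)$ by at most
\[
\sum_{m=s}^{t-1}\Bigl(2+4\Bigl(\frac{|J|}{m^2}+1\Bigr)\Bigr)\le 6t+\frac{8|J|}{s}.\qedhere
\]
\end{proof}

\section{The approximation scheme}

\subsection{Notation}\label{sec:notation}

We fix an integer $Q\ge4$, which will be of order $1/\varepsilon$, and put
\[
P=Q^4,\qquad \Lambda=Q^{40},\qquad S=\Lambda^5,\qquad R=\Lambda^{2S}.
\]
The $S$ numbers $\Lambda^{2s+1}$ with $0\le s<S$ are called \emph{types}. The number $P$ and all types are perfect squares. For a perfect square $A$ we write $A^-=(\sqrt A-1)^2$.

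Let $k\ge QR$ be a guess for $\pc(G)$, and let $W$ be the least multiple of $R$ with $W\ge k$. Thus $W\le2k$ and $R\le W/Q$. We split the layers into ranges of length $W$, called \emph{windows}. We append empty layers so that the last window is complete and there are at least $Q$ windows. All constants in the $\Oh$-notation are absolute, and a quantity is \emph{negligible} if it is $\Oh(W/Q)$. A negligible number of uncolored vertices per window can be colored with $\Oh(k/Q)$ new colors at the end.

For a type $A$, we split a window into \emph{$A$-blocks} of length $AQ$, and these into \emph{$A$-cells} of length $A/Q$. The periods in $[A,AQ^2)$ form the \emph{band} of $A$. Put
\[
H_A=\sum_{A\le p<AQ^2}\frac1p,\qquad \beta_A=\Bigl\lfloor \frac{A}{Q}\,H_A\Bigr\rfloor .
\]
Note that $H_A\le1+2\ln Q\le Q$. The \emph{budget} $\beta_A$ is the number of vertices per cell that the band covers when it is spread evenly.

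We first describe the idea. In every window, a coloring can be changed so that, for some type $A$, the band of $A$ stays within its budget in every cell. The colors above the band care only about the total number of vertices left to them in each block. So the colors below the band have a purely local task: using the budgets, leave as few vertices as possible in each block. We solve this task for all types, choose the types by dynamic programming, and cover the remaining vertices by a linear program.

\subsection{Spreading a band evenly}

We start by showing that a band whose members are used almost as often as possible is evenly spread. The reason is that sets with slightly different periods drift through each other.

\begin{lemma}\label{lem:equi}
Let $A$ be a type. For each $p\in[A,AQ^2)$, let $X_p$ be a $p$-separated subset of a given window with $|X_p|\ge(1-3Q^{-38})W/p$. Put $z=\sum_p\one_{X_p}$. Then $\sum_C(z(C)-\beta_A)^+$ is negligible, where $C$ runs over the $A$-cells of the window.
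\end{lemma}

\begin{proof}
Delete the smallest element of each $X_p$. This changes the sum by at most $R$, which is negligible. Identify the window with the cyclic group $\mathbb Z_W$. All cyclic gaps of $X_p$ are now at least $p$. Since $p/W\le Q^2/\Lambda=Q^{-38}$, we have
\[
(1-\eta)W/p\le|X_p|\le W/p,\qquad\text{where }\eta=4Q^{-38}.
\]
Put $\gamma=A/Q^3$. Define $I_p(t)=|X_p\cap[t,t+\gamma)|\in\{0,1\}$ and $F_p=I_p-\gamma/p$. Writing $\Ex$ for the average over $t\in\mathbb Z_W$, we have
\begin{equation}\label{eq:per}
(1-\eta)\frac\gamma p\le\Ex\, I_p\le\frac\gamma p,\qquad \Ex\,|I_p(t+p)-I_p(t)|\le2\eta .
\end{equation}
To see the last inequality, let $x'$ be the predecessor of $x$ in $X_p$. The contribution of $x$ to $I_p(\cdot+p)$ is the contribution of $x'$ to $I_p$, shifted by $x-x'-p$. These shifts are nonnegative and sum to $W-p|X_p|\le\eta W$.

\emph{Two periods.} Let $p<q$ be in the band, and put $\delta=q-p$ and $\nu=\lceil q/\delta\rceil$. Define $\kappa(s)=\Ex\,I_p(t)I_q(t+s)$. By~\eqref{eq:per}, changing $s$ by $p$ or by $q$ changes $\kappa(s)$ by at most $2\eta$. Hence $|\kappa(s+\delta)-\kappa(s)|\le4\eta$ for all $s$.

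The points $t+i\delta$ with $0\le i<\nu$ lie in an arc of $q$ elements. The support of $I_q$ meets this arc in at most two arcs, of total size at most $\gamma$. So $\sum_{i<\nu}I_q(t+i\delta)\le\gamma/\delta+2$, and therefore
\[
\kappa(0)\le4\eta\nu+\frac1\nu\sum_{i<\nu}\kappa(i\delta)
\le4\eta\nu+\frac\delta q\cdot\frac\gamma p\Bigl(\frac\gamma\delta+2\Bigr)
\le\frac{\gamma^2}{pq}+\frac{2\delta}{A}+4\eta\nu .
\]
By~\eqref{eq:per} we also have $\Ex\,F_pF_q\le\kappa(0)-\gamma^2/(pq)+2\eta$. If $A/Q^{24}\le\delta\le A/Q^{12}$, then $\nu\le2Q^{26}$, and we obtain
\begin{equation}\label{eq:corr}
\Ex\,F_pF_q\le\frac{2\delta}{A}+6\eta\nu\le50\,Q^{-12}.
\end{equation}

\emph{The whole band.} Split the band into groups of $A/Q^{12}$ consecutive periods. Within a group, the pairs $(p,q)$ with $|p-q|<A/Q^{24}$ form a fraction of at most $2Q^{-12}$ of all ordered pairs, and for them $\Ex\,F_pF_q\le1$. All other pairs satisfy~\eqref{eq:corr}. Hence the average of the functions $F_p$ over a group has mean square $\Oh(Q^{-12})$, and so it has mean absolute value $\Oh(Q^{-6})$. Put
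\[
\Phi(t)=\sum_pF_p(t)=z\bigl([t,t+\gamma)\bigr)-\gamma H_A .
\]
The band has fewer than $AQ^2$ periods, so $\Ex\,|\Phi|=\Oh(A/Q^4)=\Oh(\gamma/Q)$.

\emph{Cells.} For a cell $C$, let $C'$ consist of $C$ and the $\gamma$ elements preceding it. Each element of $C$ lies in exactly $\gamma$ arcs $[t,t+\gamma)$, all with $t\in C'$. Thus
\[
z(C)\le\Bigl(\frac AQ+\gamma\Bigr)H_A+\frac1\gamma\sum_{t\in C'}|\Phi(t)|
\le\beta_A+1+\gamma H_A+\frac1\gamma\sum_{t\in C'}|\Phi(t)| .
\]
There are $WQ/A$ cells, and each $t$ lies in at most two of the sets $C'$. So the sum in the lemma is at most $WQ/A+WH_A/Q^2+\Oh(W/Q)$, which is negligible.
\end{proof}

Now we come to the key lemma. We add a small reward for using the colors often, and read off a suitable type from the prices of the resulting linear program.

\begin{lemma}\label{lem:smooth}
For each $p\in[P,R)$, let $Y_p$ be a $p$-separated subset of a given window, and put $D=\sum_p\one_{Y_p}$. Then there are a type $A$ and nonnegative functions with $D=z_1+z_2+z_3+e$ such that
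\begin{enumerate}[(i)]
\item $z_1$ is a $[P,A)$-supply and $z_3$ is an $[AQ^2,R)$-supply,
\item $z_2(C)\le\beta_A$ for every $A$-cell $C$, and
\item the total mass of $e$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
All functions in this proof live on the window. Put $\tau=1/(Q\ln R)$. Consider families $x=(x_p)_{P\le p<R}$, where $x_p$ lies in the convex hull of the indicator functions of $p$-separated sets, and write $z=\sum_px_p$. For a function $y$ with values in $[0,1]$, let
\[
\Psi(x,y)=\sum_j\Bigl((1-y(j))D(j)+(y(j)+\tau)z(j)\Bigr).
\]
By the minimax theorem, $\Psi$ has a saddle point $(x,y)$, where $x$ maximizes and $y$ minimizes. We draw two conclusions.

First, $x$ maximizes $\min_y\Psi(x,y)=\sum_j\min\{D(j),z(j)\}+\tau\sum_jz(j)$. The choice $x_p=\one_{Y_p}$ shows that the maximum is at least $\sum_jD(j)$. Using (S2), we get
\begin{equation}\label{eq:miss}
\sum_j(D(j)-z(j))^+\le\tau\sum_jz(j)\le\tau\,(W\ln R+R)\le\frac{2W}{Q}.
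\end{equation}

Second, call $\pi(j)=y(j)+\tau\in[\tau,2]$ the \emph{price} of layer $j$. Each $x_p$ maximizes $\sum_j\pi(j)x_p(j)$. So it is a convex combination of indicator functions of $p$-separated sets of maximum total price. Call such sets \emph{optimal}.

\emph{Choice of the type.} For $0\le s\le S$, split the window into ranges of length $\Lambda^{2s}$. Let $\pi_s(j)$ be the largest price in the range containing $j$. The partitions are nested, so $\tau\le\pi_0\le\dots\le\pi_S\le2$. Since $\ln(2/\tau)=\ln(4Q\Lambda^5\ln\Lambda)\le\Lambda$, some $s<S$ satisfies
\begin{equation}\label{eq:flat}
\sum_j\ln\frac{\pi_{s+1}(j)}{\pi_s(j)}\le\frac{W\Lambda}{S}=\frac W{\Lambda^4}.
\end{equation}
Put $h=\Lambda^{2s}$ and $A=\Lambda h$. Call the ranges of length $h$ \emph{short} and those of length $\Lambda^2h$ \emph{long}. A long range $J$ is \emph{flat} if $\ln(\pi_{s+1}/\pi_s)\le1/\Lambda$ everywhere on $J$. If $J$ is not flat, then one of its short ranges contributes more than $h/\Lambda=|J|/\Lambda^3$ to~\eqref{eq:flat}. Hence the flat long ranges have total length at least $(1-1/\Lambda)W$.

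\emph{Optimal sets in the band are large.} Let $p\in[A,AQ^2)$, and let $X$ be an optimal $p$-separated set. Let $J$ be a flat long range with largest price $\pi^*$. Any $2h$ consecutive layers of $J$ contain a short range, and hence a layer of price at least $(1-1/\Lambda)\pi^*$. We pick such layers greedily from left to right, in steps of length between $p$ and $p+2h$, staying at distance at least $p$ from the complement of $J$. The number of layers picked is at least
\[
\Bigl\lfloor\frac{|J|-p}{p+2h}\Bigr\rfloor\ge\frac{|J|}{p}\Bigl(1-\frac{2h}p-\frac{2p}{|J|}\Bigr)\ge\frac{|J|}p\Bigl(1-\frac{2+2Q^2}{\Lambda}\Bigr).
\]
Replacing $X\cap J$ by these layers keeps the set $p$-separated. By optimality, $|X\cap J|$ is at least $1-1/\Lambda$ times their number. Summing over the flat long ranges gives
\[
|X|\ge\Bigl(1-\frac{4+2Q^2}{\Lambda}\Bigr)\frac Wp\ge(1-3Q^{-38})\frac Wp .
\]

\emph{The decomposition.} Let $z_{\rm band}=\sum_{A\le p<AQ^2}x_p$. It is a convex combination of functions to which Lemma~\ref{lem:equi} applies. By convexity, $\sum_C(z_{\rm band}(C)-\beta_A)^+$ is negligible. Decrease the schedules $x_p$ pointwise until their sum is $\min\{D,z\}$. Then decrease those in the band further, until their sum is at most $\beta_A$ on each cell. This second step removes only a negligible mass. Let $z_1$, $z_2$, and $z_3$ be the sums of the resulting schedules below, inside, and above the band. By~\eqref{eq:miss}, the remainder $e=D-z_1-z_2-z_3$ has negligible mass.
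\end{proof}

\subsection{Coloring a block}

\begin{definition}
A \emph{local coloring} of an $A$-block is a partial packing coloring of its vertices with colors at most $A^-$, together with a choice of at most $\beta_A$ uncolored vertices in each $A$-cell. The chosen vertices are \emph{marked}. The vertices of the block that are neither colored nor marked are \emph{left over}.
\end{definition}

Only a bounded number of vertices are marked or have a color other than $1$. Trying all possibilities for them, as in~\cite{KLMP}, would already give a polynomial-time approximation scheme. The next lemma removes the dependence on $Q$ from the exponent.

\begin{lemma}\label{lem:local}
A local coloring of an $A$-block with the fewest left-over vertices can be found in time $f(Q)\,n^{\Oh(1)}$, for a computable function $f$.
\end{lemma}

\begin{proof}
Given a local coloring, let $I$ be the class of color $1$, and let $T$ be the set of all other colored or marked vertices. By (S1), $|T|\le c:=A^2Q+Q^2\beta_A$. The \emph{label} of a vertex of $T$ is its color or, if it is marked, its cell. Among the optimal local colorings, choose one that minimizes $\sum_{v\in T}r(v)$ and, subject to this, $\sum_{v\in I}r(v)$.

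To each $v\in T$ we assign a \emph{list} of vertices of the block, sorted by right endpoints.
\begin{itemize}
\item If $v$ is marked, the list consists of the vertices in the cell of $v$ and in later cells.
\item If $v$ is the first vertex of its color, the list consists of all vertices of the block.
\item Otherwise, let $i$ be the color of $v$, and let $v'$ be the preceding vertex of color $i$. The list consists of the vertices $u$ with $\ell(u)>r(v')$ and $d(v',u)>i$.
\end{itemize}
The list contains $v$. By Lemma~\ref{lem:layers}(ii), it has two further properties. If it contains $u$, then it contains every vertex of the block lying entirely to the right of $u$. And the label of $v$ can be moved to any earlier entry $u\notin T$ without violating a constraint, where $u$ loses color $1$ if it had it.

Let the list be $e_1,e_2,\dots$, with $v=e_j$. All of $e_1,\dots,e_j$ lie in $I\cup T$, since otherwise moving the label would contradict our choice. Call an index $i$ \emph{crowded} if $i\le c$, or if $e_i$ is adjacent to some $e_{i'}$ with $|i-i'|\le c$.

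We claim that $j$ is crowded. Suppose not. Some $u\in\{e_{j-c},\dots,e_{j-1}\}$ is not in $T$, so it is in $I$, and it lies entirely to the left of $v$. By our choice, exchanging the roles of $u$ and $v$ does not give a local coloring. So $v$ has a neighbor $u'\in I$. This neighbor lies entirely to the right of $u$, so it is in the list. As $j$ is not crowded, the index of $u'$ exceeds $j+c$. Some $u''\in\{e_{j+1},\dots,e_{j+c}\}$ is not in $T$. It is not adjacent to $v$, so $\ell(u')<r(v)<\ell(u'')$ and $r(u'')<r(u')$. Thus the interval of $u''$ lies inside that of $u'$, and $u''$ is left over. Replacing $u'$ by $u''$ in $I$ contradicts our choice. This proves the claim.

Since $I$ is independent and $e_1,\dots,e_j\in I\cup T$, every crowded index $i$ with $c<i\le j$ is within $c$ of the index of a vertex of $T$. Hence $j$ is among the first $c+c(2c+1)\le4c^2$ crowded indices.

The algorithm guesses how many vertices carry each label. For each label it then guesses these vertices from left to right. The list of the next vertex is always known, so there are at most $4c^2$ options for it. For each valid outcome $T$, the algorithm takes as $I$ a maximum independent set of the remaining vertices of the block. It returns the best result.
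\end{proof}

\subsection{Choosing the types}

For a window and a type $A$, we define the \emph{base coloring} as follows. Take the local coloring from Lemma~\ref{lem:local} in each $A$-block, forget the marks, and uncolor the first vertex of each color in each block. By Lemma~\ref{lem:glue}, this is a partial packing coloring with colors at most $A^-$. At most $A\cdot W/(AQ)=W/Q$ vertices lose their color.

\begin{definition}\label{def:deficit}
A \emph{run} is a set of consecutive windows. Suppose that each window $J$ of a run has a type $A_J$, and let $D$ be the profile of the vertices of the run that the base colorings leave uncolored. The \emph{deficit} of the run is the least $\Delta$ for which there are $p$-schedules $x_p$, for $P\le p<k$, such that
\begin{enumerate}[(i)]
\item $z=\sum_px_p$ satisfies $z\le D$,
\item $x_p$ vanishes on $J$ whenever $p<A_J$, and
\item $D(J)-z(J)\le\Delta$ for every window $J$ of the run.
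\end{enumerate}
\end{definition}

The deficit is the value of a linear program. It does not increase when we pass to a shorter run.

\begin{lemma}\label{lem:exist}
If $\pc(G)\le k$, then the windows can be given types so that the run of all windows has negligible deficit.
\end{lemma}

\begin{proof}
Fix a packing $k$-coloring $\varphi$. Let $z_4$ be the profile of the vertices with colors in $(R,k]$. By (S1), it is an $[R,k)$-supply.

Consider one window. Let $U$ be the set of its vertices with colors in $(P,R]$. By (S1), Lemma~\ref{lem:smooth} applies to the profile of $U$. It gives a type $A$, which we assign to the window, and a decomposition $z_1+z_2+z_3+e$. Let $e_0$ be the profile of the vertices of the window with colors in $(P^-,P]$. By (S2), its mass is at most $2Q^2(4W/Q^4+1)$, which is negligible.

\emph{The number of left-over vertices.} We construct local colorings for comparison. Keep $\varphi$ on the colors at most $P^-$. Apply Lemma~\ref{lem:round} to $z_1$ and $U$, with $s=Q^2$ and $t=\sqrt A$. This uses colors strictly between $P^-$ and $A^-$. In each cell $C$ it colors at least $z_1(C)-\Oh(A/Q^2)$ vertices. Then mark $\beta_A$ uncolored vertices in each cell, or all of them if there are fewer. Since $z_2(C)\le\beta_A$, the number of vertices left over in $C$ is at most
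\[
z_3(C)+z_4(C)+e(C)+e_0(C)+\Oh(A/Q^2).
\]
The last three terms have a negligible sum over the cells of the window.

In each block, the local coloring from Lemma~\ref{lem:local} leaves over no more vertices than this one. So the profile of its left-over vertices can be written as $g_3+g_4+g_5$, with nonnegative terms, such that $g_3(B)\le z_3(B)$ and $g_4(B)\le z_4(B)$ for each block $B$, and $g_5$ has negligible mass in the window. Let $g_2$ be the profile of its marked vertices. On this window, the function $D$ of Definition~\ref{def:deficit} equals $g_2+g_3+g_4$ plus a nonnegative function of negligible mass.

\emph{Covering $g_2$, $g_3$, and $g_4$.} We apply Lemma~\ref{lem:move} three times.
\begin{itemize}
\item The constant function $1/p$ is a $p$-schedule. So the constant $H_A$ is an $[A,AQ^2)$-supply, and it has mass at least $\beta_A\ge g_2(C)$ on each cell $C$. With the cells as parts, $g_2$ is an $[A,AQ^2)$-supply up to an error of mass at most $2(A/Q)(W/A+1)$.
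\item With the blocks as parts, $g_3$ is an $[AQ^2,R)$-supply up to an error of mass at most $2AQ\,(W/(AQ^2)+1)$.
\item We treat the functions $g_4$ of all windows together. The parts are the blocks of all windows, which have length at most $R/Q$. Thus the sum of these functions is an $[R,k)$-supply up to an error of mass at most $2(R/Q)(W/R+1)$ in each window.
\end{itemize}
Each of these errors is at most $4W/Q$. Finally, for each $p<R$, we join the $p$-schedules of the individual windows by (S3). This loses a mass of at most $R$ per window. The resulting schedules satisfy Definition~\ref{def:deficit} with a negligible $\Delta$.
\end{proof}

There are too many assignments of types to try them all. However, the deficit can be tested on short runs.

\begin{lemma}\label{lem:find}
If $\pc(G)\le k$, then types for which the run of all windows has negligible deficit can be found in time $f(Q)\,n^{\Oh(1)}$, for a computable function $f$.
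\end{lemma}

\begin{proof}
Compute the base colorings of all windows for all types. For each run of exactly $Q$ windows and each of the $S^Q$ ways of giving them types, compute the deficit. Then find types for all windows that minimize the largest deficit $\Delta$ of a run of $Q$ windows. This is done by dynamic programming from left to right, remembering the last $Q-1$ types. By Lemma~\ref{lem:exist}, $\Delta$ is negligible.

It remains to bound the deficit of the run of all windows. For each residue $\rho$ modulo $Q$, cut the sequence of windows before every window whose index is congruent to $\rho$. Each piece lies within a run of $Q$ windows, so it has deficit at most $\Delta$. Join the schedules of the pieces by (S3). Each cut loses a mass of at most $k$, all of it in the window following the cut. Now average the resulting schedules over the $Q$ residues. Conditions (i) and (ii) of Definition~\ref{def:deficit} are preserved. Each window follows a cut for at most one residue, so the deficit is at most $\Delta+k/Q$, which is negligible.
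\end{proof}

\subsection{Proof of Theorem~\ref{thm:eptas}}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
We may assume that $\varepsilon\le1$. We may also assume that $G$ is connected, since components can be colored independently. If $\pc(G)<QR$, we find an optimal coloring by Theorem~\ref{thm:fg}. Otherwise we run the following procedure for each $k$ with $QR\le k\le n$, and output the valid coloring whose largest color is smallest. It suffices to analyze the case $k=\pc(G)$.

Choose the types by Lemma~\ref{lem:find}, take the corresponding base colorings, and let $U$ be the set of vertices that they leave uncolored. Solve the linear program of Definition~\ref{def:deficit} for the run of all windows. Apply Lemma~\ref{lem:round} to its solution and to $U$, with $s=Q^2$, $t=\lceil\sqrt k\,\rceil$, and $x_p=0$ for $p\ge k$. We obtain a partial packing coloring of $U$ with colors less than $k$. In each window, the number of vertices of $U$ that stay uncolored is at most the deficit plus $6t+8W/Q^2$. This is negligible, since $k\ge Q^2$.

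Next we combine this coloring with the base colorings. In a window of type $A$, only schedules with period at least $A$ are nonzero. By Lemma~\ref{lem:round}(ii), the new colors in this window exceed $A^-$, while the base coloring uses colors at most $A^-$. So there is no conflict inside a window. The colors larger than $R$ do not occur in base colorings, so they cause no conflict at all. For each color at most $R$, we uncolor its first vertex in each window. By Lemma~\ref{lem:glue}, the result is a partial packing coloring of $G$ with colors at most $k$.

Each window now has at most $\Delta$ uncolored vertices, where $\Delta$ is an integer with $\Delta\le C_0k/Q$ for an absolute constant $C_0$. We set $Q=\max\{4,\lceil3C_0/\varepsilon\rceil\}$, so that $3\Delta\le\varepsilon k$. Split the colors $k+1,\dots,k+3\Delta$ into three palettes of size $\Delta$, and assign the palettes to the windows cyclically. In each window, give the uncolored vertices distinct colors from its palette. Two vertices with the same new color are separated by at least two whole windows. By Lemma~\ref{lem:layers}(i), their distance is more than $2W\ge k+3\Delta$.

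We have obtained a packing coloring with at most $(1+\varepsilon)k$ colors. The numbers $\Lambda$, $S$, and $R$ depend only on $\varepsilon$. There are $\Oh(Qn)$ layers, so all linear programs have size polynomial in $Q$ and $n$. The running time is therefore $f(\varepsilon)\,n^{\Oh(1)}$.
\end{proof}

\section{Conclusion}

We have shown that packing coloring is \NP-complete on unit interval graphs, and hence on every class of mixed unit interval graphs, and that it has an efficient approximation scheme on all interval graphs. We have also determined the clique number and the pathwidth at which the problem becomes hard.

Several questions remain. The function $f$ in Theorem~\ref{thm:eptas} is enormous, and we made no attempt to optimize it. It would be interesting to know whether a polynomial-time algorithm can achieve $\pc+\Oh(\pc^{1-\delta})$ colors for some $\delta>0$, or even $\pc+\Oh(1)$. The unit interval graphs in our reduction contain large cliques, so the best dependence on the clique number in the FPT algorithm of~\cite{KLMP} is still unknown. Finally, Lemmas~\ref{lem:equi} and~\ref{lem:smooth} speak only about separated sets of integers. They may be useful for other classes with a linear structure, such as circular-arc graphs and permutation graphs.

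\end{document}
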